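# Deep Nonparametric Regression with Polynomial Prefactors: A Short Proof via the Triangle Wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao, Shen, Lin and Huang showed that ReLU networks approximate Hölder smooth functions at a nearly optimal rate in width and depth, with a prefactor polynomial in the dimension. From this they derived error bounds for least squares regression. We give a short proof of their approximation theorem whose only outside input is Taylor's formula. One network, for the triangle wave, locates the input, reads the Taylor coefficients and evaluates the polynomial. The key observation is that every $NM\times NM$ matrix is close, modulo 2, to a matrix of rank at most $N$. It replaces both the bit extraction network and the interpolation theorem of earlier proofs. The resulting width, depth and prefactor are all smaller than in the original statement. We also prove the regression bound, with no density assumption on the predictor, and a variant for approximate manifolds.

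## 1. Introduction

Let $(X_i,Y_i)$, $i=1,\ldots,n$, be independent copies of a pair $(X,Y)$ satisfying

$$Y=f_0(X)+\eta,\qquad \mathbb E(\eta\mid X)=0, \tag{1.1}$$

where $X$ has law $\nu$ on $[0,1]^d$ and $f_0$ is unknown. For $f_0$ of Hölder smoothness $\beta$, the minimax rate of the prediction error is $n^{-2\beta/(2\beta+d)}$ (Stone, 1982). Least squares over ReLU networks attains this rate up to logarithmic factors (Schmidt-Hieber, 2020; Kohler and Langer, 2021).

Jiao, Shen, Lin and Huang (2023), cited below as JSLH, obtained such bounds for networks of any shape, with a prefactor polynomial in $d$. Their main theorem is the approximation bound in their Theorem 3.3. All their rates are derived from it, beginning with the regression bound in their Theorem 4.2. Its proof imports four network constructions from Lu et al. (2021), and an approximation theorem of Shen, Yang and Zhang (2020) for $\beta\le1$. Nagler (2026) recently sharpened the rate and simplified the individual constructions. His proof still uses an interpolation theorem and a network that extracts digits.

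This paper makes three contributions.

(i) We prove Theorem 3.3 of JSLH, with smaller constants, from three elementary properties of the triangle wave. One argument covers all $\beta>0$ and all widths and depths.

(ii) We deduce their Theorem 4.2 by a direct symmetrization, without truncating the response or assuming that $\nu$ is absolutely continuous.

(iii) We obtain their convergence rate on approximate manifolds, under modified hypotheses, without an extension theorem.

Section 2 fixes notation. Section 3 states the stochastic and approximation bounds and explains the idea of the proof. Sections 4 and 5 contain the regression bounds, Section 6 compares our argument with earlier ones, and Section 7 concludes. The whole proof of the approximation theorem is in Appendix A.2 and Appendix B.

## 2. Preliminaries

We write $\lfloor t\rfloor$ and $\{t\}$ for the usual integer and fractional parts, and $|\alpha|$ for the order of a multi-index. Throughout, $N$ and $M$ are positive integers and

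$$m=\lceil\log_2(8M)\rceil,\qquad\text{so that}\qquad m\ge3,\quad (2N)^m\ge 8NM. \tag{2.1}$$

### 2.1. Least squares estimation

Given a class $\mathcal F_n$, let $\hat f_n$ be a measurable minimizer over $\mathcal F_n$ of

$$L_n(f)=\frac1n\sum_{i=1}^n(Y_i-f(X_i))^2.$$

Its prediction error is $\mathbb E\|\hat f_n-f_0\|^2_{L^2(\nu)}$.

### 2.2. ReLU feedforward neural networks

A network alternates affine maps with the coordinatewise activation $\sigma(t)=\max(t,0)$, and begins and ends with an affine map. We say that a map is in $\mathcal{NN}(W,L)$ on a set if it agrees there with a network having at most $L$ hidden layers of at most $W$ neurons each. We use the following rules without comment.

- Composition adds depths and takes the larger width. Affine maps cost nothing.
- Running networks side by side adds widths. A network can be padded to any larger width or depth.
- A bounded quantity $v$ can be carried through a layer by one neuron, since $v=\sigma(v+C)-C$ for large $C$.

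For estimation, $\mathcal F_n$ consists of all networks with $\mathcal D$ hidden layers of width $\mathcal W$ that are bounded in absolute value by $\mathcal B\ge1$. The number of parameters of this architecture is $\mathcal S$, and $\operatorname{Pdim}(\mathcal F_n)$ is the pseudo-dimension of the class.

## 3. Basic error analysis

### 3.1. Stochastic error

**Assumption 1.** $\mathbb E\exp(\sigma_Y|Y|)<\infty$ for some $\sigma_Y>0$.

Below, $C$ denotes constants depending only on $\sigma_Y$ and this expectation. Put

$$\Delta_n=\frac{(\mathcal B+\log n)^2\log n}{n}\,\mathcal S\mathcal D\log\mathcal S .$$

**Lemma 3.1.** *Suppose that Assumption 1 holds, $\|f_0\|_\infty\le\mathcal B$ and $n\ge\max\{2,\operatorname{Pdim}(\mathcal F_n)/2\}$. Then*

$$\mathbb E\|\hat f_n-f_0\|^2_{L^2(\nu)}\le C\Delta_n+2\inf_{f\in\mathcal F_n}\|f-f_0\|^2_{L^2(\nu)}.$$

### 3.2. Approximation error

Write $\beta=s+r$ with $s\in\{0,1,2,\ldots\}$ and $r\in(0,1]$. The class $\mathcal H^\beta([0,1]^d,B_0)$ consists of the $s$ times continuously differentiable functions $f$ such that

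$$\|\partial^\alpha f\|_\infty\le B_0\quad(|\alpha|\le s),\qquad |\partial^\alpha f(x)-\partial^\alpha f(y)|\le B_0\|x-y\|_2^r\quad(|\alpha|=s).$$

**Assumption 2.** $f_0\in\mathcal H^\beta([0,1]^d,B_0)$.

The exceptional set in JSLH is

$$\Omega(K,\delta)=\Big\{x\in[0,1]^d:\ x_l\in\big(\tfrac jK-\delta,\tfrac jK\big)\text{ for some }1\le l\le d,\ 1\le j\le K-1\Big\}.$$

**Theorem 3.2.** *Let $f\in\mathcal H^\beta([0,1]^d,B_0)$, $N,M\in\mathbb N^+$, $K=\lceil(NM)^{2/d}\rceil$ and $0<\delta\le1/(3K)$. Put*

$$\mathcal W_0=11(s+1)d^{s\vee1}N,\qquad \mathcal D_0=9(s+1)^2M\lceil\log_2(8M)\rceil .$$

*There is $\phi\in\mathcal{NN}(\mathcal W_0,\mathcal D_0)$ with $|\phi|\le B_0$ everywhere and*

$$|f(x)-\phi(x)|\le 2B_0\,d^{s+r/2}(NM)^{-2\beta/d}\qquad\text{for all }x\in[0,1]^d\setminus\Omega(K,\delta).$$

Theorem 3.3 of JSLH has the same hypotheses, rate and exceptional set. Its three constants are larger than ours, so it follows from Theorem 3.2.

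| | JSLH, Theorem 3.3 | Theorem 3.2 |
|---|---|---|
| Width | $38(s+1)^2d^{s+1}N\lceil\log_2(8N)\rceil$ | $11(s+1)d^{s\vee1}N$ |
| Depth | $21(s+1)^2M\lceil\log_2(8M)\rceil$ | $9(s+1)^2M\lceil\log_2(8M)\rceil$ |
| Prefactor | $18B_0(s+1)^2d^{s+(\beta\vee1)/2}$ | $2B_0d^{s+r/2}$ |

As in earlier proofs, the network finds the grid cell containing $x$, looks up the Taylor coefficients of that cell and evaluates the polynomial. We do all three with the triangle wave

$$\tau(t)=\operatorname{dist}(t,2\mathbb Z).$$

This function is even, 2-periodic and 1-Lipschitz, and $\tau(t)=t$ on $[0,1]$. We use three further properties.

(a) The function $t^2-b^{-2}\tau(bt)^2$ is piecewise linear. Hence the neurons that compute $\tau$ also approximate squares and products (Lemma B.1).

(b) A difference quotient of $\tau$ gives the parity of $\lfloor t\rfloor$. This yields a closed formula for $\{t\}$ (Lemma B.2).

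(c) For any $NM\times NM$ array $(y_{aj})$ with entries in $[0,1]$, there are vectors $w_a,v_j\in\mathbb R^N$ with $y_{aj}\approx\tau(\langle w_a,v_j\rangle)$ (Lemma B.3).

Property (c) accounts for the rate. A table of $N^2M^2$ numbers is described by $2NM$ vectors of length $N$. A network of width $O(N)$ runs through these vectors in $O(M)$ layers, and one evaluation of $\tau$ then returns the required entry.

## 4. Non-asymptotic error bounds

**Theorem 4.1.** *In model (1.1), let Assumptions 1 and 2 hold. Let $N,M\in\mathbb N^+$, $\mathcal W\ge\mathcal W_0$, $\mathcal D\ge\mathcal D_0$ and $\mathcal B\ge\max\{B_0,1\}$. For every law $\nu$ on $[0,1]^d$ and every $n\ge\operatorname{Pdim}(\mathcal F_n)/2$,*

$$\mathbb E\|\hat f_n-f_0\|^2_{L^2(\nu)}\le C\Delta_n+8B_0^2\,d^{2s+r}(NM)^{-4\beta/d}.$$

In particular, we may take the width and depth of JSLH from the table. The right-hand side is at most

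$$C\mathcal B^5(\log n)^5\,\frac{\mathcal S\mathcal D\log\mathcal S}{n}+324B_0^2(s+1)^4d^{2s+\beta\vee1}(NM)^{-4\beta/d},$$

which is the bound in their Theorem 4.2. Choosing $NM\asymp n^{d/(2d+4\beta)}$ gives the minimax rate up to logarithmic factors.

## 5. Circumventing the curse of dimensionality

For a compact set $\mathcal M\subset[0,1]^d$, let $\mathcal M_\rho$ be the set of points of the cube within Euclidean distance $\rho$ of $\mathcal M$.

**Assumption 3.** $X$ is supported on $\mathcal M_\rho$. There are $\gamma\in(0,1)$ and $A\in\mathbb R^{d_0\times d}$ such that $AA^\top=(d/d_0)I$ and $\|A(y-y')\|_2\ge(1-\gamma)\|y-y'\|_2$ for all $y,y'\in\mathcal M$.

For a compact Riemannian submanifold of dimension $d_{\mathcal M}$, Theorem 3.1 of Baraniuk and Wakin (2009) supplies such a matrix with $d_0=O(d_{\mathcal M}\gamma^{-2}\log(d/\gamma))$. The implied constant depends on the geometry of $\mathcal M$. This is the projection used by JSLH.

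**Theorem 5.1.** *In the setting of Theorem 4.1, let Assumption 3 hold with $\rho\le\sqrt d\,(NM)^{-2/d_0}$. Then*

$$\mathbb E\|\hat f_n-f_0\|^2_{L^2(\nu)}\le C\Delta_n+8B_0^2\Big(\frac{6d^2}{1-\gamma}\Big)^{2\beta}(NM)^{-4\beta/d_0}.$$

This is a variant of Theorem 6.1 of JSLH and does not contain it. The rate is the same, but our width and prefactor involve higher powers of $d$, and our condition on $\rho$ is different. Their argument needs a bound on the Hölder norm of $f_0\circ(A|_{\mathcal M})^{-1}$, which for $\beta>1$ involves higher derivatives of the manifold. It also uses a Lipschitz bound on $f_0$, which is unavailable for $\beta<1$. We use $Ax$ only to select a Taylor polynomial, so we need neither bound.

## 6. Related works

### 6.1. Approximation error bounds

The scheme of locating a cell, retrieving coefficients and evaluating a Taylor polynomial is that of Lu et al. (2021) and JSLH. In those papers it rests on separate networks for step functions, point fitting, products and monomials. Point fitting is the hard part. It combines an interpolation theorem with the bit extraction method of Bartlett, Maiorov and Meir (1998), which Yarotsky (2018) brought to approximation theory. Siegel (2023) and Yang (2025) refine the encoding to remove logarithmic factors and to treat Sobolev and Besov classes.

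The closest recent work is Nagler (2026). He attains the sharp uniform rate $(N^2M^2\log N)^{-\beta/d}$ with bounded weights and constants polynomial in $d$, and he gives simplified proofs of the standard components. His higher-order differences, Hermite bridges and median smoothing serve that stronger conclusion. Without them, one still needs interpolation at $N^2M$ knots, a localization network, a digit decoder and monomial networks.

Here the only recursive construction is the wave of Lemma B.1. Localization is one identity, and point fitting is two explicit sums followed by $\tau$. The stored digits are never separated from one another: periodicity removes the leading ones, and the trailing ones are absorbed in the error.

### 6.2. Sawtooth and periodic constructions

Composing sawtooth functions is due to Telgarsky (2016). Their use for squares and products is due to Yarotsky (2017), and Lu et al. (2021) extended it to arbitrary width. Lemma B.1 is a telescoping form of these arguments.

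Reading many values from one real number through a periodic function is also an old idea. It underlies the classical proof that the family $\sin(wx)$ has infinite VC dimension; see also Piantadosi (2018). Yarotsky and Zhevnerchuk (2020) and Zhang, Shen and Yang (2022) use it for networks with periodic or triangle wave activations. Evaluating a long sum a few terms at a time is standard; see Daubechies et al. (2022).

Our contribution is the low-rank form of the periodic encoding in Lemma B.3, together with the observation that the ReLU wave then suffices for the entire theorem.

### 6.3. Statistical error bounds

Lemma 3.1 is proved by the offset symmetrization method of Liang, Rakhlin and Sridharan (2015). In Section 5, the projection follows Shen, Yang and Zhang (2020) and JSLH. Taylor polynomials in the ambient coordinates were used on low-dimensional sets by Nakada and Imaizumi (2020) and by Nagler and Langer (2026), who obtain sharper exponents than ours.

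## 7. Conclusions

The approximation theorem of JSLH follows from Taylor's formula and three properties of the triangle wave, and their regression bound follows by one symmetrization. Neither statement restricts the size of the weights, and we use this freedom: ours grow exponentially with the depth. We have not tried to remove the exceptional set or the factor $\log M$ in the depth. Nagler (2026) obtains all three refinements by a longer argument.

## Appendix A: Proofs

### A.1. Proof of Lemma 3.1

Let $V=\operatorname{Pdim}(\mathcal F_n)$. We use two published facts.

- There is a universal constant $c$ with $V\le c\,\mathcal S\mathcal D\log\mathcal S$ (Bartlett et al., 2019, Theorem 7).
- A class of $[-\mathcal B,\mathcal B]$-valued functions of pseudo-dimension $V$, restricted to $k\ge V$ points, has a sup-norm $\varepsilon$-cover of size at most $(2e\mathcal Bk/(\varepsilon V))^V$ for $0<\varepsilon\le\mathcal B$ (Anthony and Bartlett, 1999, Theorem 12.2).

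For $f\in\mathcal F_n$, put $h=f-f_0$ and $h_i=h(X_i)$. Then $L_n(f)-L_n(f_0)=n^{-1}\sum_i(h_i^2-2\eta_ih_i)$, which has mean $\|h\|^2_{L^2(\nu)}$. Since $\hat f_n$ minimizes $L_n$,

$$\mathbb E\|\hat f_n-f_0\|^2_{L^2(\nu)}-2\inf_f\|h\|^2_{L^2(\nu)}\le\mathbb E\sup_f\Big[\|h\|^2_{L^2(\nu)}-\frac2n\sum_i(h_i^2-2\eta_ih_i)\Big]. \tag{A.1}$$

Let primes refer to an independent copy of the sample, and put $g_i=\frac32h_i^2-4\eta_ih_i$. By Jensen's inequality, replacing $\|h\|^2_{L^2(\nu)}$ by its unbiased estimate $n^{-1}\sum_i(h_i'^2-4\eta_i'h_i')$ can only increase the right-hand side. The bracket then becomes $n^{-1}\sum_i[g_i'-g_i-\frac12(h_i^2+h_i'^2)]$.

Swapping the $i$th points of the two samples preserves their joint law. So, with independent uniform signs $\epsilon_i$, the right-hand side of (A.1) is at most $n^{-1}\mathbb E\sup_fZ_h$, where

$$Z_h=\sum_i\Big[\epsilon_i(g_i'-g_i)-\tfrac12(h_i^2+h_i'^2)\Big].$$

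Condition on both samples and put $U=3\mathcal B+4\max_i(|\eta_i|\vee|\eta_i'|)$. As $|h|\le2\mathcal B$, we have $(g_i'-g_i)^2\le2U^2(h_i^2+h_i'^2)$. The inequality $\cosh t\le e^{t^2/2}$ gives $\mathbb E_\epsilon\exp(Z_h/(2U^2))\le1$. Hence the maximum of $H$ such variables has mean at most $2U^2\log H$.

Cover $\mathcal F_n$ on the $2n$ sample points at radius $\mathcal B/n$ by $H\le(4en^2)^V$ vectors with entries in $[-\mathcal B,\mathcal B]$. The variable $Z_h$ is $3U$-Lipschitz in each of its $2n$ arguments $h_i,h_i'$. Passing to the cover therefore costs at most $6U\mathcal B\le2U^2$. Thus (A.1) is at most

$$\frac{2\,\mathbb EU^2}{n}\big(1+V\log(4en^2)\big).$$

Finally, $|\eta_i|\le|Y_i|+\mathcal B$, and the largest of the $2n$ absolute responses exceeds $t$ with probability at most $Cne^{-\sigma_Yt}$. Integrating this tail gives $\mathbb EU^2\le C(\mathcal B+\log n)^2$. ∎

### A.2. Proof of Theorem 3.2

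By scaling, assume $B_0=1$. Put $R=(NM)^{2/d}$, and let $T_z$ be the Taylor polynomial of $f$ of degree $s$ at $z$. For $x,z\in[0,1]^d$, Taylor's formula with Lagrange remainder (or the Hölder condition itself, if $s=0$) gives

$$|f(x)-T_z(x)|\le\|x-z\|_2^r\sum_{|\alpha|=s}\frac{|(x-z)^\alpha|}{\alpha!}=\frac{\|x-z\|_2^r\,\|x-z\|_1^s}{s!}\le d^{s/2}\|x-z\|_2^\beta. \tag{A.2}$$

**Step 1: Locating the cell.** Since $K^d$ may exceed $N^2M^2$, we merge the grid intervals in pairs. Let $k=\lceil K/2\rceil$. Either $k=1$ or $k\le K-1<R$, so $k^d\le N^2M^2$. For $x\in[0,1]^d\setminus\Omega(K,\delta)$, define

$$t_l=\tfrac12\min(Kx_l,K-1),\qquad\theta_l=\lfloor t_l\rfloor\in\{0,\ldots,k-1\},\qquad z_l=\frac{2\theta_l+1}{K}\in[0,1].$$

Then $2\theta_l\le Kx_l\le2\theta_l+2$, so $\|x-z\|_\infty\le1/K\le1/R$. The index $i=\sum_l\theta_lk^{l-1}$ lies in $\{0,\ldots,N^2M^2-1\}$ and determines $z$.

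Because $x\notin\Omega(K,\delta)$, we have $\{2t_l\}\le1-K\delta$, and hence $\{t_l\}\le1-K\delta/2$. One layer computes the $t_l$. Lemma B.2 with $\varepsilon=K\delta/2$ then computes their fractional parts, while we carry $t$ and $x$. Thus $x\mapsto(i,x-z)$ is in $\mathcal{NN}(10dN,\,2m+2)$ on $[0,1]^d\setminus\Omega(K,\delta)$.

**Step 2: Reading the coefficients.** Let arbitrary numbers $c_{i,\alpha}\in[-1,1]$ be given for $0\le i<N^2M^2$ and $|\alpha|\le s$. By (2.1),

$$q:=(2N)^{2(s+1)m}\ge64(NM)^{2\beta}.$$

For each $\alpha$, apply Lemma B.3 to the list $(1+c_{i,\alpha})/2$ and undo the affine change. This gives networks that map $i$ to numbers $\hat c_{i,\alpha}\in[-1,1]$ with $|\hat c_{i,\alpha}-c_{i,\alpha}|\le4/q$.

**Step 3: Evaluating the polynomial.** Let $u\in[-1,1]^d$. Multiply $\hat c_{i,\alpha}$ by the $|\alpha|$ factors of $u^\alpha$ in turn, using Lemma B.1(b) with $\ell=(s+1)m$. All intermediate values lie in $[-1,1]$, and each multiplication adds at most $1/q$ to the error. Summing with weights $1/\alpha!$ gives a network $\Phi$ with

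$$\Big|\Phi(i,u)-\sum_{|\alpha|\le s}\frac{c_{i,\alpha}u^\alpha}{\alpha!}\Big|\le\frac1q\sum_{j=0}^s\frac{(4+j)d^j}{j!}\le\frac{5e\,d^s}{q}\le\frac{d^s}{4}(NM)^{-2\beta}. \tag{A.3}$$

**Step 4: Error and size.** Take $c_{i,\alpha}=\partial^\alpha f(z)$ for the centre $z$ with index $i$, and $c_{i,\alpha}=0$ for unused indices. Let $\phi(x)$ be $\Phi(i,x-z)$ clipped to $[-1,1]$ by the layer $v\mapsto\sigma(v+1)-\sigma(v-1)-1$. Clipping does not increase the error. By (A.2) and (A.3), outside $\Omega(K,\delta)$,

$$|f(x)-\phi(x)|\le d^{s/2}\big(\sqrt d/R\big)^\beta+\tfrac14d^sR^{-\beta}\le2d^{s+r/2}R^{-\beta}.$$

There are $P\le(s+1)d^s$ multi-indices, and we treat them side by side while carrying $u$. The width is therefore at most $\max(10dN,\,10NP+d)\le\mathcal W_0$. Adding the depths of the four steps and using $m\ge3$, we get

$$(2m+2)+\big(2m+1+4M+2(s+1)mM\big)+s(s+1)m+1\le\big(7+(s+1)(s+2)\big)mM\le\mathcal D_0 .$$

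This completes the proof. ∎

### A.3. Proof of Theorem 4.1

The network $\phi$ that Theorem 3.2 gives for $f_0$ belongs to $\mathcal F_n$, and

$$\|\phi-f_0\|^2_{L^2(\nu)}\le4B_0^2d^{2s+r}(NM)^{-4\beta/d}+4B_0^2\,\nu(\Omega(K,\delta)).$$

As $\delta\downarrow0$, the sets $\Omega(K,\delta)$ decrease to the empty set. So the last term tends to zero for every $\nu$. The class $\mathcal F_n$ fits arbitrary signs at three collinear points, so its pseudo-dimension is at least 3 and $n\ge2$. Now apply Lemma 3.1. ∎

### A.4. Proof of Theorem 5.1

We construct an approximation of $f=f_0/B_0$. Put $R=(NM)^{2/d_0}$. Each row of $A$ has $\ell_1$ norm at most $d/\sqrt{d_0}$. Hence a suitable translate $\Lambda$ of the map $x\mapsto\sqrt{d_0}Ax/d$ sends $[0,1]^d$ into $[0,1]^{d_0}$.

Apply Step 1 of Appendix A.2 to $\Lambda x$ in dimension $d_0$, carrying $x$. This assigns an index $i$ to every $x\in\mathcal M_\rho$ outside a set that decreases to the empty set as $\delta\downarrow0$. For each index that occurs, fix a point $z^{(i)}\in\mathcal M_\rho$ with that index.

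If $x\in\mathcal M_\rho$ has index $i$, then $\|\Lambda x-\Lambda z^{(i)}\|_\infty\le2/R$, so $\|A(x-z^{(i)})\|_2\le2d/R$. Compare both points with nearest points of $\mathcal M$. Since $A$ has operator norm at most $\sqrt d$,

$$\|x-z^{(i)}\|_2\le2\rho+\frac{2d/R+2\sqrt d\,\rho}{1-\gamma}\le\frac{6d}{(1-\gamma)R}.$$

Write $T_{z^{(i)}}(x)=\sum_{|\alpha|\le s}a_{i,\alpha}x^\alpha/\alpha!$. Then

$$|a_{i,\alpha}|=|\partial^\alpha T_{z^{(i)}}(0)|\le\sum_{j\le s}d^j/j!\le e\,d^s.$$

Use Steps 2 and 3 with $c_{i,\alpha}=a_{i,\alpha}/(e\,d^s)$ and $u=x$. Multiply the output by $e\,d^s$ and clip it to $[-1,1]$. This network is again in $\mathcal{NN}(\mathcal W_0,\mathcal D_0)$. By (A.2) and (A.3), its error at $x$ is at most

$$d^{s/2}\Big(\frac{6d}{(1-\gamma)R}\Big)^\beta+d^{2s}R^{-\beta}\le2\Big(\frac{6d^2}{1-\gamma}\Big)^\beta R^{-\beta}.$$

Multiply by $B_0$ and conclude as in Appendix A.3. ∎

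## Appendix B: Supporting lemmas

**Lemma B.1 (Wave and product).** *Let $\ell\in\mathbb N^+$ and $Q=(2N)^\ell$.*

*(a) The wave $\tau$ is in $\mathcal{NN}(4N,\ell)$ on $[-Q,Q]$.*

*(b) There is a map $\Pi:[-1,1]^2\to[-1,1]$ in $\mathcal{NN}(10N,\ell)$ with $|\Pi(u,v)-uv|\le Q^{-2}$.*

*Proof.* Let $b=2N$. On each interval $[j/b,(j+1)/b]$, the function $\tau(bu)$ is affine with slope $\pm b$, so $u^2-b^{-2}\tau(bu)^2$ is affine there too. Both functions are continuous. On $[-1,1]$ they are therefore affine combinations of the same $4N$ neurons $\sigma(u-j/b)$, $-b\le j<b$.

For $t\in[-1,1]$, put $t_0=t$ and $t_{k+1}=\tau(bt_k)$, at the cost of one layer per step. Since $\tau(u)\equiv\pm u\pmod2$, we have $\tau(b\tau(u))=\tau(bu)$. Hence $t_\ell=\tau(Qt)$, which proves (a).

One more neuron per layer accumulates the telescoping sum

$$G(t)=\sum_{k=0}^{\ell-1}b^{-2k}\big(t_k^2-b^{-2}t_{k+1}^2\big)=t^2-Q^{-2}\tau(Qt)^2 .$$

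As $0\le\tau(u)\le\min(1,|u|)$, we have $0\le G(t)\le1$ and $0\le t^2-G(t)\le Q^{-2}$. For (b), take $\Pi(u,v)=G(\frac{u+v}2)-G(\frac{u-v}2)$, which has width $2(4N+1)\le10N$. ∎

**Lemma B.2 (Fractional part).** *Let $0<\varepsilon\le1$. The map $t\mapsto\{t\}$ is in $\mathcal{NN}(8N,2m+1)$ on the set of $t\in[0,N^2M^2]$ with $\{t\}\le1-\varepsilon$.*

*Proof.* On this set,

$$\{t\}=\Big|\,\tau(t)-\frac12+\frac{\tau(t+\varepsilon)-\tau(t)}{2\varepsilon}\,\Big| .$$

Indeed, if $\lfloor t\rfloor$ is even, then $\tau(t)=\{t\}$ and the quotient is $1/2$. If it is odd, then $\tau(t)=1-\{t\}$ and the quotient is $-1/2$. By (2.1), Lemma B.1(a) with $\ell=2m$ computes both waves. One more layer computes $|v|=\sigma(v)+\sigma(-v)$. ∎

**Lemma B.3 (Table).** *Let $p\in\mathbb N^+$, $q=(2N)^p$, and $y_i\in[0,1]$ for $0\le i<N^2M^2$. There is $\psi\in\mathcal{NN}(9N,\ 2m+1+4M+pM)$ such that $\psi(i)\in[0,1]$ and $|\psi(i)-y_i|\le2/q$ for every $i$.*

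*Proof.* Put $J=NM$, and write each index as

$$i=aJ+j,\qquad j=lM+c,\qquad 0\le a,j<J,\quad 0\le l<N,\quad 0\le c<M.$$

Let $\tilde y_{a,l,c}$ be $y_i$ rounded down to a multiple of $2/q$. With $e_0,\ldots,e_{N-1}$ the standard basis of $\mathbb R^N$, define $w_a,v_j\in\mathbb R^N$ by

$$(w_a)_l=\sum_{c'=0}^{M-1}q^{-c'}\tilde y_{a,l,c'}\in[0,2],\qquad v_j=q^ce_l .$$

Then

$$\langle w_a,v_j\rangle=\sum_{c'=0}^{M-1}q^{c-c'}\tilde y_{a,l,c'}\in[0,q^M].$$

The terms with $c'<c$ are even integers. The term with $c'=c$ lies in $[y_i-2/q,\,y_i]$. The remaining terms are nonnegative and sum to at most $1/(q-1)\le2/q$. Since $\tau$ is 2-periodic and 1-Lipschitz, and $\tau(y_i)=y_i$, the value

$$\psi(i)=\tau(\langle w_a,v_j\rangle)$$

is within $2/q$ of $y_i$.

It remains to compute $\psi$. Lemma B.2 with $t=i/J$ and $\varepsilon=1/J$ gives $j=J\{t\}$ and $a=t-\{t\}$, in width $8N+1$ and depth $2m+1$. Because $a$ and $j$ are integers,

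$$v_j=\sum_{j'=0}^{J-1}\sigma\big(1-|j-j'|\big)\,v_{j'},\qquad\langle w_a,v_j\rangle=\sum_{a'=0}^{J-1}\sigma\big(\langle w_{a'},v_j\rangle-q^M|a-a'|\big).$$

Here the vectors $v_{j'}$ and $w_{a'}$ are fixed weights. Each summand takes two layers: two neurons for the absolute value, then one for the outer $\sigma$. Evaluate the first sum and then the second, $N$ summands at a time. This takes $4M$ layers in all.

During the first sum we carry $a$, $j$ and the partial sum in $\mathbb R^N$. During the second we carry $a$, $v_j$ and the scalar partial sum. So these layers have width at most $3N+2$. Finally, Lemma B.1(a) with $\ell=pM$ applies $\tau$. ∎

## References

Anthony, M. and Bartlett, P. L. (1999). *Neural Network Learning: Theoretical Foundations.* Cambridge Univ. Press.

Baraniuk, R. G. and Wakin, M. B. (2009). Random projections of smooth manifolds. *Found. Comput. Math.* **9** 51–77.

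Bartlett, P. L., Harvey, N., Liaw, C. and Mehrabian, A. (2019). Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. *J. Mach. Learn. Res.* **20**.

Bartlett, P. L., Maiorov, V. and Meir, R. (1998). Almost linear VC-dimension bounds for piecewise polynomial networks. *Neural Comput.* **10** 2159–2173.

Daubechies, I., DeVore, R., Foucart, S., Hanin, B. and Petrova, G. (2022). Nonlinear approximation and (deep) ReLU networks. *Constr. Approx.* **55** 127–172.

Jiao, Y., Shen, G., Lin, Y. and Huang, J. (2023). Deep nonparametric regression on approximate manifolds: Nonasymptotic error bounds with polynomial prefactors. *Ann. Statist.* **51** 691–716. arXiv:2104.06708.

Kohler, M. and Langer, S. (2021). On the rate of convergence of fully connected deep neural network regression estimates. *Ann. Statist.* **49** 2231–2249.

Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: Localization through offset Rademacher complexity. *Proc. COLT.* arXiv:1502.06134.

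Lu, J., Shen, Z., Yang, H. and Zhang, S. (2021). Deep network approximation for smooth functions. *SIAM J. Math. Anal.* **53** 5465–5506.

Nagler, T. (2026). Optimal approximation of smooth functions by ReLU neural networks. arXiv:2610.22693.

Nagler, T. and Langer, S. (2026). Optimal neural network approximation of smooth compositional functions on sets with low intrinsic dimension. arXiv:2602.03539.

Nakada, R. and Imaizumi, M. (2020). Adaptive approximation and generalization of deep neural network with intrinsic dimensionality. *J. Mach. Learn. Res.* **21**.

Piantadosi, S. T. (2018). One parameter is always enough. *AIP Advances* **8** 095118.

Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks with ReLU activation function. *Ann. Statist.* **48** 1875–1897.

Shen, Z., Yang, H. and Zhang, S. (2020). Deep network approximation characterized by number of neurons. *Commun. Comput. Phys.* **28** 1768–1811.

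Siegel, J. W. (2023). Optimal approximation rates for deep ReLU neural networks on Sobolev and Besov spaces. *J. Mach. Learn. Res.* **24**.

Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* **10** 1040–1053.

Telgarsky, M. (2016). Benefits of depth in neural networks. *Proc. COLT.*

Yang, Y. (2025). On the optimal approximation of Sobolev and Besov functions using deep ReLU neural networks. arXiv:2409.00901.

Yarotsky, D. (2017). Error bounds for approximations with deep ReLU networks. *Neural Networks* **94** 103–114.

Yarotsky, D. (2018). Optimal approximation of continuous functions by very deep ReLU networks. *Proc. COLT.* arXiv:1802.03620.

Yarotsky, D. and Zhevnerchuk, A. (2020). The phase diagram of approximation rates for deep neural networks. *Adv. Neural Inf. Process. Syst.* **33**.

Zhang, S., Shen, Z. and Yang, H. (2022). Deep network approximation: Achieving arbitrary accuracy with fixed number of neurons. *J. Mach. Learn. Res.* **23**.
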